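\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof that colorful sets root $K_4$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinsson and Steiner proved the following case of a conjecture of Holroyd: if a set $S$ of vertices in a $4$-chromatic graph meets all color classes of every proper $4$-coloring, then the graph has a $K_4$-minor rooted at $S$. Their proof rests on the classification of the graphs without a rooted $K_4$-minor, due to Fabila-Monroy and Wood.

We give a short proof that uses only Menger's theorem, Kuratowski's theorem and the Four-Color Theorem. The main observation is that in a $4$-connected graph, being a branch vertex of some subdivision of $K_{3,3}$ is a property that passes from a vertex to its neighbors.
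\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and all colorings are proper. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph, and two disjoint sets are \emph{adjacent} if some edge joins them. A \emph{$K_t$-minor} consists of $t$ disjoint, pairwise adjacent, connected sets, its \emph{branch-sets}. It is \emph{rooted at} a set $S$ if all its branch-sets meet $S$.

Hadwiger~\cite{hadwiger} conjectured that chromatic number $t$ forces a $K_t$-minor, and he verified this for $t\le 4$. The cases $t=5$ and $t=6$ were reduced to the Four-Color Theorem~\cite{ah,rsst} by Wagner~\cite{wagner} and by Robertson, Seymour and Thomas~\cite{rst}, respectively. Counterexamples for large $t$ have recently been announced~\cite{openai}.

Our subject is a small case of a rooted version of the conjecture. A set $S\subseteq V(G)$ is \emph{colorful} if it meets every color class of every $\chi(G)$-coloring of $G$.

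\begin{conjecture}[Holroyd 1997~\cite{holroyd}]
Every colorful set in a $t$-chromatic graph has a $K_t$-minor rooted at it.
\end{conjecture}

Holroyd settled the cases $t\le3$, and Martinsson and Steiner settled the case $t=4$.

\begin{theorem}[Martinsson and Steiner~\cite{ms}]\label{thm:main}
If $\chi(G)=4$ and $S\subseteq V(G)$ is colorful, then $G$ has a $K_4$-minor rooted at $S$.
\end{theorem}

The purpose of this note is to give a simpler proof. The argument in~\cite{ms} applies the theorem of Fabila-Monroy and Wood~\cite{fmw}, which describes the obstructions to a $K_4$-minor with four given roots by six families of graphs, and which in turn depends on the two paths theorem. It also needs the characterization of rooted $K_3$-minors, an induction that assembles planar embeddings, and separate reductions for separators of sizes $0,1,2,3$. We use no earlier result on rooted minors or linkages, we construct no embeddings, and we treat all separators by one coloring argument.

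We work throughout with the following form of Theorem~\ref{thm:main}, which is stated for vertex-critical graphs as a corollary in~\cite{ms}.

\begin{theorem}\label{thm:apex}
Let $v$ be a vertex of a graph $H$. If $H-v$ is $4$-colorable and $H$ is not, then $\{v\}$ is a branch-set of some $K_5$-minor in $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:apex}]
Form $H$ from $G$ by adding a vertex $v$ with neighborhood $S$. In a $4$-coloring of $H$ the color of $v$ would be missing from $S$, so $H$ is not $4$-colorable. Hence $\{v\}$ is a branch-set of a $K_5$-minor in $H$. The other four branch-sets lie in $G$ and meet $S$.
\end{proof}

Theorem~\ref{thm:apex}, applied to a minimal planar graph that is not $4$-colorable, immediately gives the Four-Color Theorem. So any proof must use or reprove that theorem. We mention that Gir\~ao et al.~\cite{dom} recently found a $K_5$-minor with two singleton branch-sets in every $5$-chromatic graph; their theorem does not let one prescribe the singletons.

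\medskip

\paragraph{\textbf{Organization and Outline.}}
Section~\ref{sec:prelim} collects the classical tools, and Section~\ref{sec:proof} contains the proof. We first show that in a $4$-connected non-planar graph, a branch vertex of a subdivided $K_{3,3}$ can be moved, one edge at a time, to any prescribed vertex $v$. One more path from $v$ then leads to a $K_5$-minor with branch-set $\{v\}$. Finally, we show that a smallest counterexample to Theorem~\ref{thm:apex} is $4$-connected.

Several ideas are borrowed. The overall plan, which is to remove small separators with the help of one fixed coloring and then to apply the Four-Color Theorem, comes from~\cite{ms}. Passing from a subdivided $K_{3,3}$ to a $K_5$-minor by $4$-connectivity is a classical route to Wagner's theorem, see Young~\cite{young}. The shortening argument in Lemma~\ref{lem:short} is the standard one for the legs of a tripod, see~\cite[Section~3]{rst} and~\cite{nt}; tripods are also used to build $K_5$-minors in~\cite{dom}.

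\section{Preliminaries}\label{sec:prelim}

A \emph{separation} of $H$ is a pair $(A,B)$ of proper subsets of $V(H)$ with $H=H[A]\cup H[B]$, and its \emph{separator} is $A\cap B$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and no separator of size less than $k$. An \emph{$X$--$Y$ path} meets $X$ exactly in its first vertex and $Y$ exactly in its last; it may have length zero.

\begin{theorem}[Menger, see~\cite{diestel}]
Let $H$ be $k$-connected, and let $X,Y\subseteq V(H)$ have size at least $k$. Then there are $k$ disjoint $X$--$Y$ paths. For each vertex $v\notin Y$ there is also a \emph{$k$-fan} from $v$ to $Y$, that is, a set of $k$ $\{v\}$--$Y$ paths that are disjoint apart from $v$.
\end{theorem}

We use Kuratowski's theorem in its well-known form for $3$-connected graphs~\cite{hall}. For completeness we recall how it follows from the usual form.

\begin{theorem}\label{thm:kuratowski}
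Every $3$-connected non-planar graph $H\neq K_5$ contains a subdivision of $K_{3,3}$.
\end{theorem}

\begin{proof}
By Kuratowski's theorem we may assume that $H$ contains a subdivision $K$ of $K_5$, with branch vertices $z_1,\dots,z_5$. If $K=K_5$, take a vertex $w\notin V(K)$ and a $3$-fan from $w$ to $V(K)$, ending at $z_1,z_2,z_3$, say. Otherwise, say the subdivided edge $P$ between $z_1$ and $z_2$ has an inner vertex. Take a shortest path in $H-\{z_1,z_2\}$ from $P$ to $K-V(P)$, and let $w$ be its first vertex. By symmetry, it ends at $z_3$ or inside a subdivided edge at $z_3$. In both cases we obtain $K_{3,3}$ as a minor, with sides $\{z_1,z_2,z_3\}$ and $\{w,z_4,z_5\}$. As $K_{3,3}$ is cubic, $H$ contains a subdivision of it.
\end{proof}

Following~\cite{rst}, we call a subdivision $T$ of $K_{1,3}$ a \emph{triad}. Its vertex of degree three is its \emph{center}, its leaves are its \emph{feet}, and the paths from the center to the feet are its \emph{legs}. Its \emph{interior} $T^\circ$ is the set of all its vertices other than the feet. We need two elementary facts.

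\begin{itemize}
\item[(F1)] If three edges join a connected set $Y$ to three distinct vertices outside $Y$, then they lie in a triad that has these vertices as feet and its interior in $Y$.
\item[(F2)] In a connected graph, one or more disjoint connected sets can always be enlarged to connected sets that partition the vertex set.
\end{itemize}

For (F1), add the three edges to a spanning tree of $Y$ and take the smallest subtree containing them. For (F2), repeatedly add an uncovered vertex to a set in which it has a neighbor.

\section{The proof}\label{sec:proof}

The structural part of the proof is the following lemma. It is a reformulation of~\cite[Lemma~3.1]{ms}, which is derived there from the theorem of Fabila-Monroy and Wood. We prove it directly.

\begin{lemma}\label{lem:singleton}
If $H$ is $4$-connected and non-planar, then for every vertex $v$ there is a $K_5$-minor in $H$ with branch-set $\{v\}$.
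\end{lemma}

A \emph{frame at $u$} is a triple $(T,T_1,T_2)$ of triads with the same feet and pairwise disjoint interiors, such that $u$ is the center of $T$. The union of the three triads is a subdivision of $K_{3,3}$, with the centers on one side and the feet on the other. Thus there is a frame at $u$ if and only if $u$ is a branch vertex (a vertex of degree three) of some subdivision of $K_{3,3}$. The frame is \emph{minimal} if there is no frame $(T',T_1',T_2')$ at $u$ with $T'\subsetneq T$.

\begin{lemma}\label{lem:short}
Let $(T,T_1,T_2)$ be a minimal frame at $u$ in a graph $H$, and let $X$ be its set of feet. Then every path in $H$ from $T^\circ$ to $T_1^\circ\cup T_2^\circ$ meets $X\cup\{u\}$.
\end{lemma}

\begin{proof}
Otherwise, let $R$ be a shortest such path avoiding $X\cup\{u\}$, say from $w\in T^\circ\setminus\{u\}$ to $T_1^\circ$. Its inner vertices lie outside the three triads. Let $x$ be the foot of the leg of $T$ containing $w$, and let $L$ be the part of this leg from $w$ to $x$. Deleting $L-w$ from $T$ leaves a smaller triad $T'$ with center $u$ and feet $(X\setminus\{x\})\cup\{w\}$. The sets
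\[
T_1^\circ\cup V(R-w)\qquad\text{and}\qquad T_2^\circ\cup V(L-w)
\]
are connected, are disjoint from each other and from $T'$, and are both adjacent to every foot of $T'$. By (F1) they complete $T'$ to a frame at $u$, contrary to minimality.
\end{proof}

This lets us move a frame along an edge.

\begin{lemma}\label{lem:move}
Let $uv$ be an edge of a $4$-connected graph $H$. If there is a frame at $u$, then there is a frame at $v$.
\end{lemma}

\begin{proof}
Suppose not, so that $v$ is not a branch vertex of any subdivision of $K_{3,3}$. Take a subdivision of $K_{3,3}$ with a side $\{u,a,b\}$, and regard it as three triads with feet $u,a,b$. The graph $H-\{u,a,b\}$ is connected and contains $v$. By (F2), we can enlarge the three interiors to a partition of this graph into connected sets. Applying (F1) to each set, and using the edge $uv$ for the set containing $v$, we obtain a subdivision of $K_{3,3}$ that contains $uv$ and has $u$ as a branch vertex.

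Hence there is a frame $(T,T_1,T_2)$ at $u$ with $uv\in E(T)$. We may take it to be minimal, since every triad in $T$ with center $u$ contains $uv$. Its set $X$ of feet consists of branch vertices, so $v\in T^\circ$. As $H-u$ is $3$-connected, it contains a $3$-fan from $v$ to $X$, that is, a triad $T'$ with center $v$ and feet $X$. The interior of $T'$ is connected, meets $T^\circ$ and avoids $X\cup\{u\}$. By Lemma~\ref{lem:short} it is disjoint from $T_1^\circ\cup T_2^\circ$. So $(T',T_1,T_2)$ is a frame at $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:singleton}]
We may assume that $H\neq K_5$. By Theorem~\ref{thm:kuratowski} there is a frame at some vertex, and so by Lemma~\ref{lem:move} there is one at every vertex. Take a minimal frame $(T,T_1,T_2)$ at $v$, with feet $x_1,x_2,x_3$, and let $a$ and $b$ be the centers of $T_1$ and $T_2$.

Let $Q$ be a shortest path from $v$ to $T_1^\circ\cup T_2^\circ$ in the connected graph $H-\{x_1,x_2,x_3\}$. By Lemma~\ref{lem:short}, it meets $T$ only in $v$. By symmetry, $Q$ ends on the leg of $T_1$ between $a$ and $x_3$, possibly at $a$. Continue $Q$ along this leg to $a$, and call the resulting path $W$.

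For $i=1,2,3$, let $Y_i$ be the vertex set of the component of $(T\cup T_1\cup T_2)-(V(W)\cup\{b\})$ containing $x_i$. Let $Y_4=V(W)\setminus\{v,a\}$. These four sets are disjoint and avoid $v,a,b$. Moreover:
\begin{itemize}
\item each of $Y_1,Y_2,Y_3$ is adjacent to $v$, to $b$ and to $Y_4\cup\{a\}$;
\item $Y_1$ and $Y_2$ are adjacent to $a$;
\item $Y_4\cup\{a\}$ is connected and adjacent to $v$, and so is $Y_4$ unless it is empty.
\end{itemize}
By (F2), enlarge the non-empty sets $Y_i$ until they partition the connected graph $H-\{v,a,b\}$. This preserves the listed properties. If two of $Y_1,Y_2,Y_3$ are now adjacent, call them $Y_i,Y_j$ and call the third $Y_k$. Then
\[
\{v\},\quad Y_i,\quad Y_j,\quad Y_k\cup\{b\},\quad Y_4\cup\{a\}
\]
form a $K_5$-minor. Otherwise, since $H-\{v,a,b\}$ is connected, $Y_4$ is non-empty and adjacent to each of $Y_1,Y_2,Y_3$. Then
\[
\{v\},\quad Y_1,\quad Y_2\cup\{a\},\quad Y_3\cup\{b\},\quad Y_4
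\]
form a $K_5$-minor.
\end{proof}

It remains to reduce the coloring statement to the $4$-connected case.

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let $(H,v)$ be a counterexample with as few vertices as possible. If a vertex $u$ had degree at most $3$, then $H-u$ would not be $4$-colorable, so $u\neq v$ and $(H-u,v)$ would be a smaller counterexample. Hence $H$ has minimum degree at least $4$.

Suppose that $H$ is not $4$-connected. Choose a separation $(A,B)$ whose separator $X$ has minimum size and, subject to this, avoids $v$ if possible. Then $|X|\le3$.

\begin{claim}\label{claim:clique}
Each of $H[A]$ and $H[B]$ contains disjoint, pairwise adjacent, connected sets $(D_x)_{x\in X}$ such that $x\in D_x$ for all $x\in X$, and $D_v=\{v\}$ if $v\in X$.
\end{claim}

\begin{proof}
By symmetry it suffices to consider $H[B]$. Let $C$ be the vertex set of a component of $H[B\setminus A]$. Since $|X|$ is minimum, every vertex of $X$ has a neighbor in $C$. The claim is trivial for $|X|\le1$, and for $|X|=2$ we add $C$ to a vertex of $X$ other than $v$. So let $|X|=3$; then $H$ is $3$-connected.

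Pick $z\in X$, with $z=v$ if $v\in X$. In $H[C\cup\{z\}]$ every vertex of $C$ has degree at least $2$, so this graph contains a cycle $Z$. If $z=v$, we can choose $Z$ through $v$, because $v$ has two neighbors in $C$. Indeed, if $w$ were the only one, then $C\neq\{w\}$ as $w$ has degree at least $4$, and $(X\setminus\{v\})\cup\{w\}$ would separate $C\setminus\{w\}$ from $v$, contrary to the choice of $X$.

Take three disjoint $X$--$V(Z)$ paths in $H$. They meet $X$ only in their first vertices, so they lie in $H[B]$. If $v\in X$, one of them is the single vertex $v$. Partition $V(Z)$ into three arcs, each containing the last vertex of one path, with $\{v\}$ as one of the arcs if $v\in X$. The paths together with their arcs are the required sets.
\end{proof}

Fix a $4$-coloring of $H-v$, and extend it to a coloring $c$ of $H$ by giving $v$ a fifth color.

\begin{claim}\label{claim:color}
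Each of $H[A]$ and $H[B]$ has a $4$-coloring that partitions $X$ into the same color classes as $c$ does.
\end{claim}

\begin{proof}
By symmetry it suffices to consider $H[A]$. Take the sets $D_x$ in $H[B]$ given by Claim~\ref{claim:clique}, contract each $D_x$ onto $x$, and delete the rest of $B\setminus A$. This yields $H[A]$ with $X$ made into a clique. Now contract those edges of the clique whose ends have the same color under $c$, and call the result $H'$. Any $4$-coloring of $H'$ gives a coloring of $H[A]$ as required.

The coloring $c$ induces a proper coloring of $H'$. If $v\notin A$, it uses at most four colors and we are done. If $v\in A$, it shows that $H'-v$ is $4$-colorable. No edge at $v$ was contracted, so a $K_5$-minor with branch-set $\{v\}$ in $H'$ would give one in $H$. Since $(H',v)$ is too small to be a counterexample, $H'$ is $4$-colorable.
\end{proof}

After a permutation of colors, the two colorings in Claim~\ref{claim:color} agree on $X$. Together they form a $4$-coloring of $H$, which is impossible.

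Therefore $H$ is $4$-connected. By the Four-Color Theorem it is not planar. Lemma~\ref{lem:singleton} now gives a $K_5$-minor with branch-set $\{v\}$, contradicting the choice of $(H,v)$.
\end{proof}

\end{document}
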